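\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage{algorithm}
\usepackage[noend]{algorithmic}

\newcommand{\etal}{\emph{et al.}}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\f}{Fr\'echet }
\newcommand{\In}{\mathrm{In}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\reach}{\rightsquigarrow}
\newcommand{\Tighten}{\textsc{Tighten}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{invariant}{Invariant}

\begin{document}

\title{Keeping the Leash Short:\\
Approximately Locally Correct \f Matchings in Near-Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A matching between two curves is locally correct if its part between
any two matched pairs realizes the \f distance of the corresponding
subcurves. The \f distance can now be approximated within a constant
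factor in near-linear time, but the resulting matchings come with no
such local guarantee. We show that the guarantee can be added at
little cost. For every $\eps>0$, we compute one matching that is within
a constant factor of optimal on all of its parts, in $O(n^{1+\eps})$
time up to factors logarithmic in the precision. The algorithm is
deterministic. It applies to polygonal curves in $\R^d$ and to point
sequences in any metric space. For point sequences, we also reach the
factor $3+\eps$ in roughly $n^{5/3}$ time. No factor below $3$ is
possible in strongly subquadratic time, unless the Orthogonal Vectors
Hypothesis fails.
\end{abstract}

\section{Introduction}

The \f distance compares two curves by traversing them simultaneously,
without moving backwards, so that the largest distance between the two
moving points is as small as possible. In the usual picture, it is the
length of leash that a person on one curve needs for a dog on the other.
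Often the traversal, or \emph{matching}, is of more interest than the
number, because it says which part of one curve corresponds to which
part of the other. For this purpose an optimal matching can be very
poor. If one outlier forces a long leash at one moment, then the
matching may use that length everywhere. A \emph{locally correct}
matching does not have this defect: between any two of its moments, it
is optimal for the two subcurves traversed. We call a matching
\emph{$c$-locally correct} if it is within a factor $c$ of optimal
between any two moments.

\paragraph{Related work.}
Alt and Godau~\cite{AG} compute the \f distance of two polygonal curves
with $n$ edges in $O(n^2\log n)$ time. Later exact algorithms save
logarithmic factors (e.g.~\cite{CH}). Buchin, Buchin, Meulemans, and
Speckmann~\cite{BBMS} introduced locally correct matchings and proved
that they exist. They compute one in $O(n^3\log n)$ time for polygonal
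curves and in $O(n^2)$ time in the discrete case. Refinements were
studied by Rote~\cite{Rote} and by Maheshwari~\etal~\cite{MSS}. In
their paper on the retractable leash, Buchin~\etal~\cite{BBLMM}
conjectured that local correctness does not require a linear overhead
over computing the distance.

Since then, attention has moved below quadratic time.
Bringmann~\cite{Bri} gave a conditional quadratic lower bound. Buchin,
Ophelders, and Speckmann~\cite{BOS} extended it to every approximation
factor below $3$, by a reduction from Orthogonal Vectors. Cheng, Huang,
and Zhang~\cite{CHZ} found the first constant-factor approximation in
strongly subquadratic time, and Liu and Wang~\cite{LW} improved it.
Van der Horst and Ophelders~\cite{HO} reached the factor $3+\eps$ in
$\tO(n^{5/3})$ time, where $\tO$ hides factors polylogarithmic in $n$.
Katz~\cite{Katz} gave further trade-offs, and Huang, Wang, and
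Zhang~\cite{HWZ} obtained a constant factor in $O(n^{1+\eps})$ time.
These algorithms control only the largest distance in the matching.
We know of no earlier strongly subquadratic algorithm for $c$-locally
correct matchings, for any constant $c$.

\paragraph{Contribution.}
We show that in the approximate setting, local correctness needs no
polynomial overhead. Let $\Phi$ be the ratio between the largest and
the smallest distance of interest. For every $\eps>0$, we compute an
$O(1)$-locally correct matching in $O(n^{1+\eps}\log\Phi)$ time for
point sequences in any metric space (Section~\ref{sec:maps}), and in
$O(n^{1+\eps}\log^2\Phi)$ time for polygonal curves
(Section~\ref{sec:continuous}). For point sequences, we also compute a
$(3+\eps)$-locally correct matching in
$\tO(n^{5/3}\eps^{-2}\log^2\Phi)$ time (Section~\ref{sec:three}).

Section~\ref{sec:framework} contains the framework. Its main notion is
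that of a \emph{closed} reachability map. Such a map is approximate,
but it accounts for all exact paths that branch off or merge into the
paths it reports. This lets us remove all defects at one scale in a
single pass.

Several ingredients are due to others. Storing reachability as
intervals goes back to Alt and Godau~\cite{AG}. Replacing a piece of
one curve by a piece of the other is from Cheng~\etal~\cite{CHZ}. The
monotone search for such pieces appears in~\cite{HO,HWZ,Katz}, and the
alternation between preprocessing and queries in
Section~\ref{sec:maps} is that of Huang~\etal~\cite{HWZ}. We add the
closure property, a way to keep it through this recursion, the
reduction that uses it, and the nested graphs of
Section~\ref{sec:three}. We do not improve the known trade-offs for
approximating the distance alone. Section~\ref{sec:conclusion} lists
what remains open.

\section{Framework}
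\label{sec:framework}

\subsection{Preliminaries}

\paragraph{Curves and distances.}
We are given two curves $P$ and $Q$ with at most $n$ edges each, and a
metric $\delta$. In the \emph{discrete} case, the curves are point
sequences in an arbitrary metric space, a distance takes constant time
to evaluate, and all positive distances lie in a known range
$[1,\Phi]$ with $\Phi\geq 2$. In the \emph{continuous} case, the curves
are polygonal curves in $\R^d$ for fixed $d$, and $\delta$ comes from
the Euclidean norm or a fixed polyhedral norm. There we use a real RAM
with square roots and rounding.

\paragraph{Distance terrain.}
The \emph{height} of a parameter pair $(i,j)$ is
$T(i,j)=\delta(P(i),Q(j))$. We compare pairs coordinatewise. In the
discrete case, the pairs are called \emph{nodes}, and a \emph{path} is
a sequence of nodes with steps $(1,0)$, $(0,1)$, and $(1,1)$. In the
continuous case, a path is a curve that is nondecreasing in both
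coordinates. The height of a path is the largest height on it. A pair
is \emph{$r$-free} if its height is at most $r$, and an
\emph{$r$-path} is a path of height at most $r$. For $x\leq y$, let
$D(x,y)$ be the least height of a path from $x$ to $y$. This is the \f
distance of the subcurves between $x$ and $y$.

A \emph{matching} is a path $\gamma$ from the lower left to the upper
right corner of the terrain. It is \emph{$(c,\tau)$-locally correct} if
\[
  \text{height of }\gamma[x,y]\;\leq\; c\cdot\max\{D(x,y),\tau\}
  \qquad\text{for all } x\leq y \text{ on }\gamma .
\]
For $\tau=0$, we call it \emph{$c$-locally correct}.

\paragraph{Chains.}
We will handle polygonal curves by sampling their edges implicitly. To
treat both cases at once, we define a \emph{chain} to be a point
sequence in which some points, including the first and the last, are
declared to be \emph{vertices}. The part between two consecutive
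vertices is an \emph{edge}, and the \emph{size} of a chain is its
number of edges. Two chains, or a chain and itself, define a discrete
terrain. The product of two edges is a \emph{cell}. When we work at a
threshold $r$, we require the following for every constant multiple
$r'\geq r$ of $r$.
\begin{enumerate}[({C}1)]
\item For any point $p$, an edge has $O(1)$ points within distance $r'$
  of $p$, and we can find them in constant time.
\item If $u\leq v$ are $r'$-free nodes of one cell, we can find in
  constant time a $c_0r'$-path from $u$ to $v$ with $O(1)$ straight
  pieces. Here $c_0$ is an absolute constant.
\end{enumerate}
A discrete curve is a chain in which every point is a vertex. Both
conditions then hold trivially, with $c_0=1$. Paths are stored as
arrays of straight pieces.

A \emph{rectangle} $A=I\times J$ is a product of two index intervals.
Its size is the number of edges that $I$ and $J$ meet. Adjacent
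rectangles share their common boundary. Let $\In(A)$ be the set of
nodes on the left and bottom sides of $A$, and $\Out(A)$ the set of
nodes on the top and right sides. We order each of these sets by
$i-j$, that is, from the top left to the bottom right corner, and we
write $\preceq$ for this order. We often use the following fact: if
$x\leq z\leq y$ and $x,y\in A$, then $z\in A$.

\paragraph{Algorithm strategy.}
We start with an arbitrary matching and repair it at decreasing scales
$\theta$. A \emph{defect} is a pair of points on the matching that are
joined by a $\theta$-path, although the matching climbs much higher
between them. An approximation algorithm can replace the offending part
by a path of height $O(\theta)$. However, this path visits new points,
and these may have $\theta$-paths to other parts of the matching. One
repair can thus create the next defect, and repeating the repair may
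take linearly many rounds.

We therefore ask more of the approximation algorithm. Whenever it
reports a path, it must also report where the $\theta$-paths that touch
this path come from and lead to. A single greedy pass then removes all
defects at scale $\theta$. If consecutive scales are far enough apart,
later repairs use only true $\theta$-paths, and these create no defects
at scale $\theta$.

\subsection{Analysis of closed maps}

An \emph{$(r,c)$-map} for a rectangle $A$ is a relation
$M\subseteq\In(A)\times\Out(A)$, together with a \emph{witness} path
from $s$ to $t$ for each $(s,t)\in M$, such that the following holds.
\begin{enumerate}[({M}1)]
\item If an $r$-path leads from $s\in\In(A)$ to $t\in\Out(A)$, then
  $(s,t)\in M$.
\item Every witness is a $cr$-path.
\item Let $z$ be a node on the witness of $(s,t)$. If an $r$-path leads
  from $z$ to $t'\in\Out(A)$, then $(s,t')\in M$. If an $r$-path leads
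  from $s'\in\In(A)$ to $z$, then $(s',t)\in M$.
\item If $(s,t),(s',t')\in M$ with $s\preceq s'$ and $t'\preceq t$,
  then $(s,t'),(s',t)\in M$.
\end{enumerate}
Property (M3) is the closure property.

Two paths whose endpoints are ordered as in (M4) must intersect, and
they can do so only in a node. Hence the pairs joined by $r$-paths form
an $(r,1)$-map, the \emph{exact map}. For the same reason, the relation
$s\leq t$ satisfies (M4). If $A$ lies in one cell, it follows from (C2)
that the pairs $s\leq t$ of $r$-free nodes form an $(r,c_0)$-map, the
\emph{cell map}.

Maps can be stored compactly. Let $E$ be the set of all $t$ that occur
in a pair $(s,t)\in M$. By (M4), the partners of a node $s$ are exactly
the elements of $E$ between its first and its last partner. We store
$E$ and these two partners for each $s$. Only $cr$-free nodes occur, so
by (C1) this takes space linear in the size of $A$. We now give two
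ways to obtain new maps from old ones.

\begin{lemma}\label{lem:glue}
Let a rectangle $A$ of size $h$ be the union of two rectangles $A_1$
and $A_2$ with a common side. From $(r,c)$-maps $M_1$ and $M_2$ for
them, we can compute an $(r,c)$-map for $A$ in $\tO(h)$ time. Each of
its witnesses consists of at most one witness of $M_1$ followed by at
most one of $M_2$, and we can identify these in $\tO(h)$ time.
\end{lemma}

\begin{proof}
Suppose that $A_1$ is to the left of $A_2$. Let $R_1$ consist of $M_1$
and the pairs $(v,v)$ for the $cr$-free nodes $v$ on the bottom side of
$A_2$. Let $R_2$ consist of $M_2$ and the pairs $(v,v)$ for the
$cr$-free nodes on the top side of $A_1$. The added pairs have one-node
witnesses. Let $(s,t)\in M$ if there is a node $u$ with $(s,u)\in R_1$
and $(u,t)\in R_2$, and concatenate the two witnesses. Then (M2) is
clear. Splitting an $r$-path at the common side gives (M1).

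For (M3), suppose that $z$ lies on the witness of $(s,u)\in M_1$.
Consider an $r$-path from $z$ to $t'\in\Out(A)$. If $t'\notin A_2$,
then $(s,t')\in M_1$ and $(t',t')\in R_2$. Otherwise, the path has a
node $u'$ on the common side. Then $(s,u')\in M_1$ by (M3), and
$(u',t')\in M_2$ by (M1). An $r$-path from $s'\in\In(A)$ to $z$ lies in
$A_1$, so $(s',u)\in M_1$ and $(s',t)\in M$. The case that $z$ lies on
a witness of $M_2$ is symmetric. If both pairs are added pairs, then
$s=z=t$, and (M3) follows from (M1).

The nodes $u$ lie on the staircase $\Out(A_1)\cup\In(A_2)$, which is
also ordered by $i-j$. The added pairs lie at an end of the order, so
$R_1$ and $R_2$ satisfy (M4). Consider triples $s,u,t$ and $s',u',t'$
as above, with $s\preceq s'$ and $t'\preceq t$. If $u'\preceq u$, apply
(M4) to $R_1$, and otherwise apply it to $R_2$. This gives (M4) for
$M$.

The first and last partners in $M$ are found by range minimum and
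maximum queries. The set $E$ is found as a union of intervals, and a
suitable $u$ is found by a scan. This computation uses only (M4).
\end{proof}

The second construction rests on the triangle inequality for
matchings, in the following form.

\begin{lemma}\label{lem:transfer}
Let $\pi$ be a path from $(i,j)$ to $(i',j')$, and $\mu$ a path from
$(u,j)$ to $(u',j')$. There is a path from $(i,u)$ to $(i',u')$ such
that each of its nodes $(i'',u'')$ has a row $j''$ with
$(i'',j'')\in\pi$ and $(u'',j'')\in\mu$. It can be computed in time
linear in the number of straight pieces of $\pi$ and $\mu$.
\end{lemma}

\begin{proof}
In each row, $\pi$ and $\mu$ occupy one interval each. Cross the
product of the two intervals from its first to its last corner. From
one row to the next, each coordinate advances by at most one. Over a
range of rows in which neither $\pi$ nor $\mu$ changes direction, the
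new path does not change direction either.
\end{proof}

Let $X$ and $Y$ be chains, and $J$ an index interval of $Y$. A
\emph{donor} for $J$ is a path $\mu$ in the terrain of $X$ and $Y$ from
row $\min J$ to row $\max J$. Its columns form an interval $U$ of $X$.

\begin{lemma}\label{lem:donor}
Let $\mu$ be a donor for $J$ of height at most $ar$, with columns $U$.
Let $M'$ be an $((a+1)r,c)$-map for the rectangle $A'=I\times U$ in the
terrain of $X$ and $X$. Then we can compute an $(r,c(a+1)+a)$-map for
$A=I\times J$, in time near-linear in the sizes of $A$ and $A'$. Each
witness is obtained from $\mu$ and one witness of $M'$ by
Lemma~\ref{lem:transfer}.
\end{lemma}

\begin{proof}
Call $(i,u)\in A'$ a \emph{lift} of $(i,j)\in A$ if $(u,j)\in\mu$. The
heights of a node and of its lift differ by at most $ar$. Let
$(s,t)\in M$ if $s\leq t$ and there are lifts $\hat s$ and $\hat t$
with $(\hat s,\hat t)\in M'$. Since $s\leq t$ and $\hat s\leq\hat t$,
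the two nodes of $\mu$ that define these lifts occur in this order on
$\mu$. Apply Lemma~\ref{lem:transfer}, with the roles of $J$ and $U$
exchanged. It turns the witness of $(\hat s,\hat t)$ into a path from
$s$ to $t$, each node of which has a lift on that witness. We take this
path as the witness of $(s,t)$. This gives (M2).

The lowest lift of a node in $\In(A)$ lies in $\In(A')$, and the
highest lift of a node in $\Out(A)$ lies in $\Out(A')$. By
Lemma~\ref{lem:transfer}, an $r$-path from $z$ to $t'$ yields an
$(a+1)r$-path from \emph{any} lift of $z$ to the highest lift of $t'$.
This gives (M1). It also gives the first half of (M3), if we start from
the lift of $z$ that lies on the witness in $A'$. The second half is
symmetric.

For (M4), we may assume $s\neq s'$ and $t\neq t'$. Since $\mu$ is
monotone, the lifts then satisfy $\hat s\preceq\hat s'$ and
$\hat t'\preceq\hat t$. Now apply (M4) to $M'$ and to the relation
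$\leq$.

It remains to compute $M$. The lifts of $s$ in $\In(A')$ form an
interval, which we find by binary search in $\mu$. By (M4), their
partners are all elements of $E'$ between two nodes $e_1,e_2\in E'$,
and range queries give $e_1$ and $e_2$. The partners of $s$ are then
the nodes $t$ that have a lift in $E'$, have a lift between $e_1$ and
$e_2$, and satisfy $t\geq s$. The first condition does not depend on
$s$, and each of the other two defines an interval of $\Out(A)$.
\end{proof}

\subsection{Algorithm}

Fix a constant $C\geq2$. A matching $\gamma$ is \emph{$\theta$-tight}
if $\gamma[x,y]$ has height at most $C\theta$ for all $x\leq y$ on
$\gamma$ with $D(x,y)\leq\theta$. Algorithm~\ref{alg:main} uses a
routine $\Tighten(\gamma,\theta)$. This routine replaces disjoint parts
of $\gamma$ by $C\theta$-paths with the same endpoints, so that the
result is $\theta$-tight. We first analyze the algorithm, for both the
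discrete and the continuous case, and then we construct the routine.

\begin{algorithm}[ht]
\caption{$\textsc{LocallyCorrect}(P,Q,\tau)$}
\label{alg:main}
\begin{algorithmic}[1]
\REQUIRE curves $P$ and $Q$, and a tolerance $\tau>0$
\ENSURE a $(C^2,\tau)$-locally correct matching
\STATE $\gamma\gets$ any matching; $\theta_0\gets$ the height of
  $\gamma$; $k\gets0$
\WHILE{$\theta_k>\tau$}
  \STATE $k\gets k+1$; $\theta_k\gets\theta_{k-1}/C$
  \STATE $\gamma\gets\Tighten(\gamma,\theta_k)$
\ENDWHILE
\RETURN $\gamma$
\end{algorithmic}
\end{algorithm}

\begin{invariant}\label{inv:tight}
After iteration $k$, the matching $\gamma$ has height at most
$\theta_0$, and it is $\theta_j$-tight for all $j\leq k$.
\end{invariant}

\begin{lemma}\label{lem:scales}
Algorithm~\ref{alg:main} maintains Invariant~\ref{inv:tight}, and it
returns a $(C^2,\tau)$-locally correct matching.
\end{lemma}

\begin{proof}
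The invariant holds for $k=0$. In iteration $k$, the new parts have
height at most $C\theta_k=\theta_{k-1}$, and the result is
$\theta_k$-tight. Let $j<k$, and let $x\leq y$ lie on the new matching,
with $D(x,y)\leq\theta_j$. If $x$ lies on a new part, move it back to
the start of that part. If $y$ lies on a new part, move it forward to
the end. New parts are $\theta_j$-paths, so we still have
$D(x,y)\leq\theta_j$. Both points now lie on the old matching, which
thus has height at most $C\theta_j$ between them. The new matching
differs from it only by $\theta_j$-paths. This proves the invariant.

Now let $x\leq y$ lie on the final matching, and let $\theta_j$ be the
smallest scale with $\theta_j\geq D(x,y)$. Then $\theta_j\leq\tau$ or
$\theta_j<C\cdot D(x,y)$, and $\gamma[x,y]$ has height at most
$C\theta_j$.
\end{proof}

We say that \emph{maps with factor $c$ are available in
$O(n^{1+\eps})$ time} if, for two chains of size at most $n$, we can
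compute an $(r,c)$-map for their terrain in this time, and report any
one witness in this time. The next lemma is the core of \Tighten. It is
the only place where (M3) is needed for its own sake.

\begin{lemma}\label{lem:segments}
Suppose that maps with factor $c\geq c_0$ are available in
$O(n^{1+\eps})$ time. Let $z_1\leq\dots\leq z_N$ be $r$-free nodes in
the terrain of two chains of size at most $n$, with $O(1)$ of them in
each cell. In $O(n^{1+\eps})$ time, we can partition $\{1,\dots,N\}$
into intervals $[a,b]$ and find for each interval a $cr$-path from
$z_a$ to $z_b$, its \emph{segment}, such that:
\begin{enumerate}[(i)]
\item no $r$-path leads from a node of one segment to a node of a later
  segment; and
\item if $z_i$ and $z_{i+1}$ lie in a common cell, then $i$ and $i+1$
  lie in the same interval.
\end{enumerate}
\end{lemma}

\begin{proof}
Build a quadtree on the grid of cells, splitting a square as long as it
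contains some $z_i$ and is not a single cell. Each leaf is either
\emph{empty}, meaning that it contains no $z_i$, not even on its
boundary, or it is a \emph{marked} cell. Since the $z_i$ are monotone,
there are $O(n/h)$ leaves of side length $h$. Hence we can compute
$(r,c)$-maps for all empty leaves in $O(n^{1+\eps})$ time. The nodes on
the boundaries of the leaves form the \emph{skeleton}. Define adirected graph with the following arcs:
\begin{enumerate}[(a)]
\item the pairs in the maps of the empty leaves;
\item the single steps between $r$-free skeleton nodes; and
\item for each marked cell, all pairs $u\leq v$ of its $r$-free nodes
  that lie on its boundary or are among the $z_i$.
\end{enumerate}
Each arc has a witness of height at most $cr$. We write $u\reach v$ if
$v$ is reachable from $u$ in this graph. If an $r$-path joins two
skeleton nodes $u$ and $v$, then $u\reach v$. Indeed, between
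consecutive skeleton nodes, the path either makes one step or crosses
the interior of a leaf $A$ from $\In(A)$ to $\Out(A)$.

Search the graph from $z_1,z_2,\dots$ in this order, never visiting a
node twice. For each map, keep the unvisited elements of $E$ in a search
tree, so that the arcs out of a node are handled by one range query.
This takes $\tO(n)$ time. For each $b$, it gives the least $a(b)$ with
$z_{a(b)}\reach z_b$, and a sequence of arcs that shows this.

Start with $b=N$, output the interval $[a(b),b]$, and repeat with
$a(b)-1$ in place of $b$. The segment is the concatenation of the
witnesses of the arcs. An empty leaf meets at most one segment, because
some $z_i$ lies between any two segments. That segment uses at most two
arcs of the leaf, as it is monotone. So all witnesses can be reported
in $O(n^{1+\eps})$ time. Property (ii) follows from the arcs (c) and
the minimality of $a(b)$.

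For (i), suppose that an $r$-path $\rho$ leads from a node $x$ on the
segment of $[a,b]$ to a node $y$ on the segment of a later interval
$[a',b']$. Note that $x\leq z_b\leq y$. We show that
$z_a\reach z_{b'}$, which contradicts $a'=a(b')$.

If $\rho$ avoids the skeleton, it lies in the interior of one leaf.
This leaf contains $z_b$, so it is a marked cell. It then contains
endpoints $s\leq x$ and $t\geq y$ of arcs (c) with $z_a\reach s$ and
$t\reach z_{b'}$. The pair $(s,t)$ is an arc, and we are done.

Otherwise, we choose a skeleton node $u$ on $\rho$ with $z_a\reach u$.
If $x$ lies on the witness of an arc of an empty leaf $A$, then
$y\notin A$, since $z_b\notin A$. We let $u$ be the first node of
$\rho$ in $\Out(A)$, and (M3) gives $z_a\reach u$. In all other cases,
we let $u$ be the first skeleton node of $\rho$. Then either $u=x$ is
an endpoint of an arc of the segment, or an arc (c) leads to $u$ from
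such an endpoint or from $z_a$. Symmetrically, we choose $u'$ on $\rho$
with $u'\reach z_{b'}$. It is the last node of $\rho$ in $\In(A')$, for
an empty leaf $A'$ containing $y$, or the last skeleton node of $\rho$.

If $u\leq u'$, then $u\reach u'$, and we are done. So assume that $u'$
comes strictly before $u$. Then both nodes come from empty leaves
$A\neq A'$, and we have $\rho\subseteq A\cup A'$ and $u'\in A\cap A'$.
An axis-parallel line through $u'$ separates $A$ from $A'$. If $A$ is
to its left or below it, then $u'\in\Out(A)$, contrary to the choice of
$u$. Otherwise, $x\leq y$ forces both $x$ and $y$ onto this line. Then
$\rho$ is straight and contains $z_b$, although $A$ and $A'$ are empty.
\end{proof}

\begin{theorem}\label{thm:framework}
Suppose that maps with factor $c\geq2$ are available in
$O(n^{1+\eps})$ time. Then, in the discrete case, we can compute a
$c^2$-locally correct matching in $O(n^{1+\eps}\log\Phi)$ time.
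\end{theorem}

\begin{proof}
To implement $\Tighten(\gamma,\theta)$ with $C=c$, apply
Lemma~\ref{lem:segments} with $r=\theta$ to all $\theta$-free nodes of
$\gamma$. Replace each part $\gamma[z_a,z_b]$ by its segment. If
$D(x,y)\leq\theta$ for nodes $x\leq y$ of the result, then $x$ and $y$
are $\theta$-free, so both lie on segments. By (i), they lie on the
same segment. Hence the result is $\theta$-tight.

Run Algorithm~\ref{alg:main} with $\tau=1/(2c^2)$. If $D(x,y)>0$, then
$D(x,y)>\tau$. If $D(x,y)=0$, then $\gamma[x,y]$ has height at most
$1/2$, and hence height $0$.
\end{proof}

\section{Closed maps in near-linear time}
\label{sec:maps}

We now compute maps, following the recursion of
Huang~\etal~\cite{HWZ}. Those authors treat paths that enter a
rectangle from below and paths that enter from the left with two
separate approximations, and they combine the answers. For us this is
not enough, since a path of one kind may merge into a witness of the
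other kind. We use a single subdivision that serves both kinds.

An \emph{$(\alpha,\beta)$-pair scheme} preprocesses a chain of size at
most $n$, for a given threshold $r$, in $\tO(n^{1+\alpha})$ time. Given
two preprocessed chains and any rectangle in their terrain, it computes
an $(r,c)$-map in $\tO(n^{1+\beta})$ time, and it reports any one
witness in the same time. The constant $c$ is the \emph{factor} of the
scheme. A \emph{self scheme} does the same, but only for the terrain of
a chain with itself. Gluing cell maps along a quadtree gives a
$(0,1)$-pair scheme with factor $c_0$.

\begin{lemma}\label{lem:self}
There is a $(1,0)$-self scheme with factor $c_0$. If there is an
$(\alpha,\beta)$-pair scheme with $\beta\leq\alpha$, then there is an
$(\alpha/(1+\alpha-\beta),\beta)$-self scheme with the same factor.
\end{lemma}

\begin{proof}
Cut the chain into blocks of size $b$, and preprocess each block for
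the pair scheme. Compute a map for each pair of blocks. Using
Lemma~\ref{lem:glue}, compute a map for each square of a quadtree on
the grid of these pairs. This takes
$\tO(nb^\alpha+n^2b^{\beta-1})$ time.

Given a rectangle, descend into the squares that it covers only
partially. There are $O(n/h)$ such squares of side length $h$. On the
$O(n/b)$ partially covered pairs of blocks, call the pair scheme. Then
glue the results and the stored maps, from the bottom of the tree to
the top. This takes $\tO(nb^\beta)$ time. A witness meets $O(n/h)$
squares of side length $h$, so it can be reported in the same time.
The second claim follows with $b=\lceil n^{1/(1+\alpha-\beta)}\rceil$,
and the first with $b=1$.
\end{proof}

\begin{lemma}\label{lem:pair}
If there is an $(\alpha,\beta)$-self scheme and an
$(\alpha,\zeta)$-pair scheme with $\zeta\geq\beta$, then there is an
$(\alpha,\zeta')$-pair scheme, where
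$\zeta'=\beta+(\zeta-\beta)/(1+\zeta)$.
\end{lemma}

\begin{proof}
Let $c$ be the factor of the given pair scheme. To preprocess a chain,
cut it into blocks of size $\lambda$, and preprocess each block for the
pair scheme at threshold $r$. Also preprocess the whole chain for the
self scheme at threshold $(c+1)r$.

Let $A=I\times J$ be a query rectangle. If it is a single row or
column, we glue $O(n)$ cell maps. Otherwise, the blocks cut $I$ into
intervals $I_1,I_2,\dots$ and $J$ into intervals $J_1,J_2,\dots$, each
with at least two points. We call $I_a\times J_b$ a \emph{tile},
$I\times J_b$ a \emph{row strip}, and $I_a\times J$ a \emph{column
strip}.

\textbf{Scans.}
The \emph{row scan} starts with $a_1=1$ and treats the row strips from
bottom to top. In strip $b$, it goes through the tiles from left to
right, starting at tile $\max\{a_b-1,1\}$. For each tile, it computes a
map with the pair scheme. It applies this map to all nodes on the
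bottom side and to the nodes already reached on the left side.

Suppose that tile $a$ is the first in which a node on the top side is
reached. Then the witnesses form a donor for $J_b$ of height at most
$cr$. We set $a_{b+1}=\max\{a,a_b\}$, declare the tiles
$a_b-1,\dots,a_{b+1}$ of this strip to be \emph{scanned}, and go to the
next strip. If no top node is reached, the strip is \emph{blocked}. Its
tiles from $a_b-1$ on are scanned, and the row scan ends. The
\emph{column scan} is symmetric. In total, $O(n/\lambda)$ tiles are
scanned. We fix one map for each of them, and both scans use this map.

\textbf{Subdivision.}
The \emph{lower part} of $A$ consists of the row strips that have a
donor, and the \emph{upper part} is the rest. We cut each row strip of
the lower part into scanned tiles and maximal \emph{runs} of unscanned
tiles. We cut the upper part into column strips, and each of these into
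scanned tiles and runs. Each scan covers an interval of tiles in each
strip, so a strip has at most three runs.

If the strip of a run has a donor, the self scheme and
Lemma~\ref{lem:donor} give a map for the run. The other runs are
\emph{hidden}. To a hidden run we assign its exact map, without
computing it. Gluing all maps, first within the strips and then strip
by strip, defines an $(r,O(1))$-map $M$ for $A$. This holds whichever
intermediate nodes are chosen in Lemma~\ref{lem:glue}.

\textbf{Hidden runs are never used.}
Let $\pi$ be any concatenation of witnesses that the gluing allows, and
suppose that $\pi$ starts on the bottom side of $A$. We claim that all
nodes of $\pi$ in row $\min J_b$ lie in column $\min I_{a_b}$ or to its
right. This is trivial for $b=1$. Suppose that it holds for $b$, and
that the scan of strip $b$ stops in tile $a$. Assume that $\pi$ reaches
row $\max J_b$ strictly to the left of column $\min I_a$.

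Consider the part of $\pi$ from its last node in row $\min J_b$ to its
first node in row $\max J_b$. Any tile that contains a step of this
part is one of the tiles $a_b-1,\dots,a-1$ of strip $b$. These are
scanned. So the part is covered by witnesses of their maps, in order
from left to right. The first of these witnesses starts in row
$\min J_b$, and the last one ends in row $\max J_b$. Then the scan
would have stopped before tile $a$, a contradiction. As $\pi$ is
monotone, the claim follows for $b+1$.

The same argument shows that $\pi$ does not reach the top of a blocked
strip. In that strip, it meets only scanned tiles. Thus $\pi$ meets no
run of the upper part. Symmetrically, if $\pi$ starts on the left side
of $A$, then it meets no unscanned tile in a column strip without a
donor. In both cases, $\pi$ avoids the hidden runs. So $M$ does not
change if we replace their maps by the empty relation. That relation
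satisfies (M4), and we can compute $M$ as in Lemma~\ref{lem:glue}.

\textbf{Running time.}
The scans, including the donors, take $\tO(n\lambda^\zeta)$ time. The
$O(n/\lambda)$ runs and the gluing take $\tO(n^{2+\beta}/\lambda)$
time. A witness needs at most one witness per tile and per run, and it
uses each donor at most three times. So the same bounds apply to
reporting. Choose $\lambda=\lceil n^{(1+\beta)/(1+\zeta)}\rceil$.
\end{proof}

\begin{lemma}\label{lem:fast}
For every $\eps>0$, there is a constant $c$ such that maps with factor
$c$ are available in $O(n^{1+\eps})$ time.
\end{lemma}

\begin{proof}
Let $L=\lceil\log_{1+\eps/2}(1/\eps)\rceil$ and $\eta=\eps/(2L)$, where
we assume $\eps<1$. Suppose that we have an $(\alpha,\beta)$-self
scheme. Apply Lemma~\ref{lem:pair} repeatedly, starting with $\zeta=1$.
As long as $\zeta-\beta\geq\eta$, each application divides
$\zeta-\beta$ by at least $1+\eta$. After constantly many steps, we
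have an $(\alpha,\beta+\eta)$-pair scheme. If $\alpha\geq\eps$ and
$\beta+\eta\leq\eps/2$, then Lemma~\ref{lem:self} turns it into an
$(\alpha/(1+\eps/2),\beta+\eta)$-self scheme.

Starting from $(1,0)$, at most $L$ such rounds give an
$(\eps,\eps/2)$-self scheme. Its factor is a constant, and all
thresholds that occur are constant multiples of $r$. Apply this scheme
to the concatenation of the two chains, and rescale $\eps$ to absorb
the logarithms.
\end{proof}

Lemma~\ref{lem:fast} and Theorem~\ref{thm:framework} give our first
result.

\begin{theorem}\label{thm:discrete}
For every $\eps>0$, there is a constant $c$ such that we can compute a
$c$-locally correct matching between two sequences of at most $n$
points in any metric space, deterministically, in
$O(n^{1+\eps}\log\Phi)$ time.
\end{theorem}

\section{Polygonal curves}
\label{sec:continuous}

For polygonal curves, we only have to implement \Tighten. We may assume
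that all edges have positive length. At scale $\theta$, we sample an
edge of length $\ell$ at the distances $0,\theta,2\theta,\dots<\ell$
from its start, and at its end. This turns each curve into a chain of
the same size. We never list the samples.

\begin{lemma}\label{lem:sampled}
For $r=3\theta$, the sampled chains satisfy (C1) and (C2), with
$c_0=3$.
\end{lemma}

\begin{proof}
A ball of radius $r'$ meets an edge in a segment of length at most
$2r'$. This gives (C1).

For (C2), go diagonally from $u$ until one coordinate agrees with $v$,
and then go straight to $v$. Let $\ell_1\geq\ell_2$ be the lengths of
the two edge pieces between $u$ and $v$. Since $u$ and $v$ are
$r'$-free, we have $\ell_1-\ell_2\leq2r'$. A node of our path has
advanced by $\kappa\ell_1$ on the longer piece, for some
$\kappa\in[0,1]$, and by $\min\{\kappa\ell_1,\ell_2\}$ on the shorter
piece. The second amount differs from $\kappa\ell_2$ by at most
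$\ell_1-\ell_2$. By convexity of the norm, the pair that has advanced
by $\kappa\ell_1$ and $\kappa\ell_2$ is $r'$-free. So the node is
$3r'$-free.
\end{proof}

\begin{theorem}\label{thm:continuous}
For every $\eps>0$, there is a constant $c$ with the following
property. Let $P$ and $Q$ be polygonal curves in $\R^d$ with at most
$n$ edges each. Let $\tau>0$ and $\Phi\geq2$ be such that $P\cup Q$ has
diameter at most $\Phi\tau$. Then we can compute a $(c,\tau)$-locally
correct matching, deterministically, in $O(n^{1+\eps}\log^2\Phi)$ time.
\end{theorem}

\begin{proof}
We describe $\Tighten(\gamma,\theta)$ for a polygonal matching
$\gamma$. For a point $x$ of the continuous terrain, let
$\lfloor x\rfloor$ be the largest sample node with
$\lfloor x\rfloor\leq x$. The heights of $x$ and $\lfloor x\rfloor$
differ by at most $2\theta$. Rounding all points of a continuous path
gives a discrete path.

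Cut $\gamma$ into $O(n)$ pieces that lie in distinct cells. On each
piece that has a $\theta$-free point, take the first and the last such
point. This gives points $w_1\leq\dots\leq w_N$, two for each such
piece. The nodes $z_i=\lfloor w_i\rfloor$ are $3\theta$-free, and each
cell contains $O(1)$ of them. Apply Lemmas~\ref{lem:segments}
and~\ref{lem:fast} with $r=3\theta$, and let $c'$ be the factor of the
maps. By (ii), the two points of a piece belong to the same interval
$[a,b]$. Hence every $\theta$-free point of $\gamma$ lies on one of the
parts $\gamma[w_a,w_b]$.

We replace $\gamma[w_a,w_b]$ as follows. Draw the segment of $[a,b]$ in
the continuous terrain, with straight steps. Replace each point by its
coordinatewise maximum with $w_a$, and finally go straight to $w_b$.
This is a path from $w_a$ to $w_b$, and each of its points rounds to a
node of the segment. So its height is at most $C\theta$, for
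$C=3c'+2$.

Let $x\leq y$ lie on the new matching, with $D(x,y)\leq\theta$. Both
points are $\theta$-free, so both lie on new parts. Rounding a
$\theta$-path from $x$ to $y$ gives a $3\theta$-path between nodes of
the corresponding segments. By (i), these segments are the same. Thus
the new matching is $\theta$-tight, and Lemma~\ref{lem:scales} applies.

There are $O(\log\Phi)$ iterations. Each of them adds $O(n^{1+\eps})$
vertices to $\gamma$. Each takes $O(n^{1+\eps})$ time, plus time linear
in the complexity of $\gamma$ to find the $w_i$.
\end{proof}

\section{Factor three}
\label{sec:three}

Algorithm~\ref{alg:main} squares the factor of the maps, because its
scales must be far apart. In the discrete case, we can avoid this loss.
We define one graph whose subgraphs approximate the terrain at all
scales and are \emph{nested}. The box sizes and the use of one donor
per strip follow van der Horst and Ophelders~\cite{HO}.

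Write $p_i=P(i)$. Let $\theta_k=\Phi(1+\eps)^{-k}$ for
$k=0,\dots,K$, where $0<\eps\leq1$ and $K=O(\eps^{-1}\log\Phi)$ is
such that $\theta_K<1/3$. Partition the nodes into \emph{boxes} of side
length $B=\Theta(n^{2/3})$, and partition each box into tiles of side
length $\lambda=\Theta(n^{1/3})$. In this section, distinct boxes and
distinct tiles are disjoint.

\paragraph{Scans.}
In each box and for each $k$, we run an exact row scan at threshold
$\theta_k$. Let $a_1=1$. In row strip $b$, we process the tiles
$a_b,a_b+1,\dots$ by dynamic programming, starting from all
$\theta_k$-free nodes in their bottom row. We stop at the first tile
$a_{b+1}$ in which the top row of the strip is reached. This gives a
donor of height at most $\theta_k$. If there is no such tile, the scan
ends. We run the symmetric column scans as well. One scan visits
$O(B/\lambda)$ tiles and takes $O(B\lambda)$ time.

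A tile is \emph{plain} if it is visited by a scan at any scale. The
\emph{level} of a strip is the largest $k$ for which it gets a donor,
and we keep only that donor. Every strip gets a donor for $k=0$. Levels
do not increase from bottom to top, or from left to right.

We assign each tile that is not plain to its row strip or to its column
strip, whichever has the larger level; ties go to the row strip. A
\emph{run} is a maximal sequence of consecutive tiles assigned to the
same strip. It inherits the level and the donor of that strip. Apart
from plain tiles, each strip is assigned a suffix of its tiles. So a
box has $O(KB/\lambda)$ plain tiles and $O(KB/\lambda)$ runs.

\paragraph{Nested graphs.}
The vertices of the graph $G$ are \emph{copies} of nodes. A node in a
plain tile has one copy, and the arcs within the tile are the usual
steps. Now consider a run $I\times J$ in a row strip with donor $\mu$.
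A node $(i,j)$ has one copy $(i,j,u)$ for each $(u,j)\in\mu$. These
copies form the grid $I\times\mu$, and the arcs within the run are the
steps of this grid. Runs in column strips are symmetric. For each step
from $x$ to $y$ that leaves a plain tile or a run, there is an arc from
the last copy of $x$ to the first copy of $y$. Every path in $G$
projects to a path in the terrain.

All copies of $\theta_k$-free nodes are \emph{open at scale $k$}. In a
run of level at least $k$ in a row strip, the copy $(i,j,u)$ is also
open if $\delta(p_i,p_u)\leq2\theta_k$, and similarly for columns. Let
$G_k$ be the subgraph induced by the copies that are open at scale $k$.

\begin{lemma}\label{lem:nested}
The following holds for all $k$.
\begin{enumerate}[(i)]
\item $G_{k+1}\subseteq G_k$, and $G_0=G$.
\item Every copy in $G_k$ belongs to a $3\theta_k$-free node.
\item Suppose that $G$ has a path from a copy $\hat x$ of $x$ to a copy
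  $\hat y$ of $y$, and that $D(x,y)\leq\theta_k$. Then $G_k$ has a path
  from $\hat x$ to $\hat y$.
\item A path in $G_k$ that enters a box from outside meets no run of
  level less than $k$ in this box.
\end{enumerate}
\end{lemma}

\begin{proof}
Claim (i) is immediate. Claim (ii) is the triangle inequality, since a
donor of level at least $k$ has height at most $\theta_k$.

For (iii), take a $\theta_k$-path from $x$ to $y$. All copies of its
nodes are open. It visits each run in one contiguous part. We follow
this part in the grid of copies, from the first copy of its first node
to the last copy of its last node. In the first run we start at
$\hat x$, and in the last run we stop at $\hat y$. This is possible
also if both lie in the same run, because then $\hat x\leq\hat y$ in
its grid.

For (iv), suppose that the path enters through the bottom row of the
box; the left column is symmetric. Consider the row scan at scale $k$.
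The tiles that it visits are plain, so the path is a $\theta_k$-path
while it is in them. If the path enters strip $b$ in tile $a_b$ or
later, it therefore cannot reach the top row of the strip before tile
$a_{b+1}$. By induction, this applies to all strips that get a donor.
If the scan ends in some strip, the path does not reach the top row of
that strip, and it meets only plain tiles there. So every other tile on
the path lies in a row strip of level at least $k$. Its run has at
least the level of this strip.
\end{proof}

\begin{theorem}\label{thm:three}
For $0<\eps\leq1$, we can compute a $(3+\eps)$-locally correct matching
between two sequences of at most $n$ points in any metric space,
deterministically, in $\tO(n^{5/3}\eps^{-2}\log^2\Phi)$ time.
\end{theorem}

\begin{proof}
We maintain a path $\hat\gamma$ in $G$ that projects to a matching.
After scale $k$, the following holds for all $j\leq k$: if $G_j$ has a
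path between two copies on $\hat\gamma$, then the part of $\hat\gamma$
between them lies in $G_j$. For $k=0$, any path will do.

At scale $k$, let $z_1,\dots,z_N$ be the open copies on $\hat\gamma$,
in order. As in Lemma~\ref{lem:segments}, find for each $b$ the least
$a(b)$ such that $z_{a(b)}$ reaches $z_b$ in $G_k$. Choose intervals
$[a(b),b]$ greedily from the end, and replace the corresponding parts
of $\hat\gamma$ by paths in $G_k$. By minimality of $a(b)$, no path in
$G_k$ joins two different new parts. This gives the property for $j=k$.
For $j<k$, the new parts lie in $G_j$, by Lemma~\ref{lem:nested}(i). So
the property is preserved, by the argument of Lemma~\ref{lem:scales}.

Let $x\leq y$ be nodes on the final matching, and let $\theta_j$ be the
smallest scale with $\theta_j\geq D(x,y)$. By
Lemma~\ref{lem:nested}(iii) and~(ii), the matching has height at most
$3\theta_j$ between $x$ and $y$. If $D(x,y)>0$, this is at most
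$3(1+\eps)D(x,y)$. If $D(x,y)=0$, it is less than $1$, so the height is
$0$. Rescaling $\eps$ gives the factor $3+\eps$.

It remains to bound the time for the search in $G_k$. In the $O(n/B)$
boxes that $\hat\gamma$ meets, we search the graph explicitly. The
donors of one scan have $O(B)$ nodes in total, so such a box has
$O(KB^2)$ copies.

In any other box, the search meets only plain tiles and runs of level
at least $k$, by Lemma~\ref{lem:nested}(iv). The plain tiles have
$O(KB\lambda)$ nodes. In such a run, the triangle inequality shows that
$(i,j,u)$ is open if and only if $\delta(p_i,p_u)\leq2\theta_k$. So the
run is the terrain of a piece of $P$ and the sequence
$(p_u)_{(u,j)\in\mu}$, at threshold $2\theta_k$. This sequence is a
piece of the same block of $B$ points, with some points repeated. Hence
it has a donor of height $0$ in that block. The $(1,0)$-self scheme for
the block and Lemma~\ref{lem:donor} with $a=0$ give the exact map of
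the run in $\tO(B)$ time. All arcs into and out of the run are incident
to the boundary of its grid. So we can search it through this map, as
in Lemma~\ref{lem:segments}. Each such run meets at most one new part,
and its witness takes $\tO(B)$ time.

Preprocessing all blocks of both curves takes $\tO(nB)$ time per scale.
Thus one scale, including its scans, takes
\[
  \tO\Bigl(KnB+\frac{n^2}{B^2}
     \Bigl(KB\lambda+\frac{KB^2}{\lambda}\Bigr)\Bigr)
  =\tO(Kn^{5/3})
\]
time, and there are $K+1$ scales.
\end{proof}

The height of a $c$-locally correct matching is a $c$-approximation of
the \f distance. By the reduction of Buchin, Ophelders, and
Speckmann~\cite{BOS}, a strongly subquadratic algorithm for a constant
$c<3$ would therefore refute the Orthogonal Vectors Hypothesis, even
for points on a line.

\section{Conclusions and open problems}
\label{sec:conclusion}

We showed that the recent approximation algorithms for the \f distance
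can be strengthened to produce a matching that is good on all of its
parts at once. The exponents of the running times stay the same: we get
a constant factor with exponent $1+\eps$, and in the discrete case the
factor $3+\eps$ with exponent $5/3$. Three questions remain.

\paragraph{Dependence on the precision.}
We pay for every scale, and for polygonal curves we ignore distances
below the tolerance $\tau$. The distance alone can be approximated with
no such dependence~\cite{HWZ}. Is there a near-linear algorithm for
$O(1)$-locally correct matchings whose running time depends only on
$n$?

\paragraph{Factor three for polygonal curves.}
Section~\ref{sec:three} needs one graph for all scales, whereas
Section~\ref{sec:continuous} samples the curves anew at each scale. We
expect that Theorem~\ref{thm:three} also holds for polygonal curves,
but we have not proved this.

\paragraph{Better trade-offs.}
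The constant in Theorems~\ref{thm:discrete} and~\ref{thm:continuous}
grows very quickly as $\eps$ tends to $0$, as it does in~\cite{HWZ}. We
do not know whether a factor polynomial in $1/\eps$ is possible, or
whether the exponent $5/3$ can be lowered, even for the distance alone.
By Theorem~\ref{thm:framework}, a better factor for closed maps would
carry over to locally correct matchings, up to squaring.

\end{document}
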